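\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\liea}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\sep}{\perp_{\cH}}
\newcommand{\dn}{{\downarrow}}

\title[Groups of Gaussian conditional independence models]{Automorphism groups of Gaussian conditional independence models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
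Draisma and Zwiernik determined the group of linear transformations that preserve the Gaussian model of a chain graph without flags. We remove the restriction on flags, for both the LWF and the AMP Markov property, and obtain a formula of the same kind for ancestral and anterial graphs. These formulas come from a description of the group of an arbitrary Gaussian conditional independence model. For any mixed graph, with cycles allowed, the description becomes a separation criterion; to show this we prove that every such graph has a faithful Gaussian distribution. The criterion can be checked in polynomial time for chain graphs, and is coNP-complete in general.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant estimators and invariant tests of a statistical model are governed by the group acting on it. For undirected Gaussian graphical models, the largest such group of linear maps was found by Draisma, Kuhnt and Zwiernik \cite{DKZ}. Draisma and Zwiernik \cite{DZ} extended this to chain graphs that have no \emph{flag}, meaning no induced subgraph $i\to j-k$. Here we treat all chain graphs and, more generally, all Gaussian models defined by conditional independence.

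A \emph{statement} on $[m]=\{1,\dots,m\}$ is a triple $(a,b\mid C)$ with $a\ne b$ and $a,b\notin C$. It holds at a positive definite $m\times m$ matrix $\Sigma$, written $a\indep b\mid C$, if the partial covariance
\[
\Sigma_{ab|C}:=\Sigma_{ab}-\Sigma_{aC}\Sigma_{CC}^{-1}\Sigma_{Cb}
\]
vanishes. We write $a\indep B\mid C$ if this is so for all $b\in B$, and we abbreviate unions by juxtaposition, as in $abC=\{a,b\}\cup C$. A list $\cL$ of statements defines the model $M=M(\cL)$ of all $\Sigma$ at which they hold. Our problem is to find
\begin{equation}\label{eq:G}
G:=\{g\in\GL_m(\R):\ g\Sigma g^T\in M\text{ for all }\Sigma\in M\}.
\end{equation}

A \emph{chain graph} $\cH$ is a simple graph with arrows and undirected edges, in which no cycle containing an arrow has all its arrows pointing the same way. There are two standard ways to read statements from it: the LWF interpretation \cite{Fry} and the AMP interpretation \cite{AMP}. They agree in the absence of flags and differ in general. The AMP model consists of the matrices $\Sigma$ with
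\begin{equation}\label{eq:AMP}
\Sigma^{-1}=(I-\Lambda)\Omega(I-\Lambda)^T,
\end{equation}
where $\Lambda$ is supported on the arrows, and $\Omega$ is positive definite and supported on the diagonal and the undirected edges \cite[Section 5]{AMP}. Let $p(i)$ and $c(i)$ be the parents and children of $i$, let $n(i)$ be its neighbours along undirected edges, and put $N(i):=\{i\}\cup n(i)\cup c(i)$. The result of \cite{DZ} is that, in a suitable flagless representative of the model, a multiple of $X_j$ may be added to $X_i$ exactly when $N(i)\subseteq N(j)$. With flags this rule fails in both directions.

\begin{exmp}\label{ex:intro}
The AMP model of $1\to2-3\leftarrow4$ is given by $\Sigma_{13}=\Sigma_{14}=\Sigma_{24}=0$. Replacing $X_2$ by $X_2+X_1$ preserves it, although $N(2)\not\subseteq N(1)$. Replacing $X_2$ by $X_2+X_3$ does not, although $N(2)=N(3)$.
\end{exmp}

\subsection{The group $G$}
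Let $E_{ij}$ denote the matrix units. Write $i\preceq j$ if $i=j$ or if $I+tE_{ij}\in G$ for all $t\in\R$, and set
\[
G^0:=\{g\in\GL_m(\R):\ g_{ij}=0\text{ unless }i\preceq j\}.
\]
For a chain graph $\cH$, let $\cH^*$ be the standard representative of its equivalence class. This is Frydenberg's largest chain graph in the LWF case, and the essential graph of Andersson and Perlman in the AMP case (see Section \ref{sec:equiv}).

\begin{thm}\label{th:chain}
Let $\cH$ be any chain graph, under either interpretation. Then $G$ is generated by its normal subgroup $G^0$ and by $\Aut(\cH^*)$. For $i\neq j$ we have $i\preceq j$ if and only if $\cH^*$ contains $j\to i$ or $j-i$ and satisfies the corresponding condition below:
\[
\begin{array}{c|c|c}
 & j\to i & j-i\\ \hline
\mathrm{LWF} & N(i)\subseteq N(j) & N(i)\subseteq N(j)\ \text{ and }\ p(i)\subseteq p(j)\\
\mathrm{AMP} & c(i)\subseteq c(j) & N(i)\subseteq N(j)\ \text{ and }\ p(i)\supseteq p(j)
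\end{array}
\]
\end{thm}

In a graph without flags each of the four conditions reduces to $N(i)\subseteq N(j)$.

Hidden variables lead to graphs that also have arcs $i\leftrightarrow j$. The maximal \emph{anterial} graphs \cite{Sad} include the LWF chain graphs and the maximal ancestral graphs \cite{RS}. Their equivalence classes also have a largest member $\cH^*$ \cite{MS}. Let $s(i)$ be the set of nodes joined to $i$ by an arc.

\begin{thm}\label{th:anterial}
Let $\cH$ be a maximal anterial graph. Then $G$ is generated by $G^0$ and $\Aut(\cH^*)$. We have $i\preceq j$ if and only if, in $\cH^*$,
\[
N(i)\subseteq N(j)\qquad\text{and, if } i-j,\qquad p(i)\cup s(i)\subseteq p(j)\cup s(j).
\]
\end{thm}

Both theorems rest on a result that assumes nothing about the model. Given $i\ne j$, call a statement $(a,b\mid C)$ \emph{exposed} if $i\in abC$ and $j\notin C$. For such a statement consider the condition
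\begin{equation}\label{eq:star}
a\indep ij\mid C\setminus i\qquad\text{or}\qquad b\indep ij\mid C\setminus i,\tag{$*$}
\end{equation}
where an alternative counts as false if the node on its left is $i$ or $j$.

\begin{thm}\label{th:general}
Let $M=M(\cL)$ for an arbitrary list $\cL$.
\begin{enumerate}
\item[(a)] The relation $\preceq$ is a preorder, and $G=W\ltimes G^0$. Here $W$ is the group of permutations that preserve the set of statements valid on $M$ and are increasing on each equivalence class of $\preceq$.
\item[(b)] For $i\ne j$, we have $i\preceq j$ if and only if every exposed statement in $\cL$ satisfies \eqref{eq:star} at every $\Sigma\in M$.
\item[(c)] If $M$ is the model of a mixed graph $\cH$, then $i\preceq j$ if and only if every exposed separation of $\cH$ satisfies \eqref{eq:star}, with $\indep$ read as separation in $\cH$.
\end{enumerate}
\end{thm}

Mixed graphs are meant in the full generality of Lauritzen and Sadeghi \cite{LS}, with four kinds of edges, multiple edges and arbitrary cycles. The next theorem shows that, unless $\mathrm{P}=\mathrm{NP}$, the formulas above cannot be extended to all of them by means of a representative computable in polynomial time.

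\begin{thm}\label{th:complexity}
For a chain graph under either interpretation, and for a maximal anterial graph, $\preceq$ can be computed in time $O(m^5)$ without finding $\cH^*$. For mixed graphs, deciding whether $i\preceq j$ is coNP-complete, even when all edges are arrows and arcs.
\end{thm}

\begin{rem}
Our models are defined by conditional independence. The linear structural equation model of a non-maximal graph can satisfy further constraints, and we do not determine its stabilizer. For any parametrized variety, Biaggi et al.\ \cite{BDGMM} compute the Lie algebra of the stabilizer by a Monte Carlo algorithm.
\end{rem}

\subsection{Existence of equivariant estimators}
The sample size thresholds of \cite{DKZ,DZ} extend to all these models. Put $\dn i:=\{j:\ i\preceq j\}$. An \emph{equivariant estimator} is a map $T$ with values in $M$, defined on a $G$-stable set of samples $x\in\R^{m\times n}$ of full measure, such that $T(gx)=gT(x)g^T$ for all $g\in G$.

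\begin{cor}\label{cor:est}
The model $M(\cL)$ has an equivariant estimator if and only if $n\ge\max_i|\dn i|$.
\end{cor}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} recalls separation and equivalence of graphs. Section \ref{sec:walks} expands partial covariances over connecting walks and proves faithfulness. Theorems \ref{th:chain}--\ref{th:general} are proved in Section \ref{sec:group}, and Theorem \ref{th:complexity} in Section \ref{sec:comp}. Section \ref{sec:ex} has examples. Two graph-theoretic proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics of mixed graphs}
We follow \cite{LS}. A \emph{mixed graph} has no loops, and its edges are lines $u-v$, arrows $u\to v$, arcs $u\leftrightarrow v$ and dotted lines. Two nodes may be joined by several edges of different kinds or directions. The graph is \emph{simple} if this does not happen.

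Deleting from a walk all edges other than lines splits it into \emph{sections}, which may be single nodes. A section other than the first and the last is a \emph{collider} if both flanking edges have an arrowhead at it, or if one has an arrowhead at it and the other is dotted. A walk is \emph{connecting} given $C$ if all its collider sections meet $C$ and all its other sections avoid $C$. If no walk from $a$ to $b$ is connecting, the statement $(a,b\mid C)$ is a \emph{separation}, written $a\sep b\mid C$. The model $M(\cH)$ is defined by the list of all separations.

A chain graph has its LWF interpretation when its undirected edges are lines, and its AMP interpretation when they are dotted \cite[Section 3.3]{LS}. In both cases we write $i-j$.

Adjacent nodes are never separated. A graph is \emph{maximal} if any two non-adjacent nodes are separated by some set. A \emph{pairwise list} for a maximal graph consists of one separation $(a,b\mid C_{ab})$ for each non-adjacent pair.

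For the rest of this subsection $\cH$ has no dotted lines. Let $\ant(A)$ be the set of nodes from which $A$ can be reached along lines and forward arrows; it contains $A$. A set $U$ is \emph{anterior} if $\ant(U)=U$. A \emph{collider walk} is a walk in which every inner position lies in a collider section; a single edge is an example. For anterior $U$, let $\cH^U$ be the undirected graph on $U$ in which two distinct nodes are joined if there is a collider walk between them inside $U$. The following is the usual moralization criterion (compare \cite{Fry,RS}). The Appendix proves it in the generality we need.

\begin{lem}\label{lem:moral}
Let $U=\ant(abC)$. Then $a\sep b\mid C$ if and only if every path from $a$ to $b$ in $\cH^U$ meets $C$.
\end{lem}

In particular, for any anterior $U$ containing $a$ and $b$, we have $a\sep b\mid U\setminus ab$ exactly when $a,b$ are not joined in $\cH^U$. It follows that the sets $C_{ab}=\ant(ab)\setminus ab$ give a pairwise list for every maximal graph without dotted lines.

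A simple graph without dotted lines is \emph{anterial} if each edge $uv$ has an arrowhead at $v$ exactly when $v\notin\ant(u)$. An LWF chain graph is anterial. It is also maximal: a collider walk between non-adjacent nodes has the form $a\to\rho\leftarrow b$ for a section $\rho$, and $\rho$ cannot lie in $\ant(ab)$.

\subsection{Equivalence classes}\label{sec:equiv}
Two graphs are \emph{equivalent} if they have the same separations. Every chain mixed graph is equivalent to a maximal anterial graph (\cite[Section 4]{LS} and \cite[Section 9]{MS}). So Theorem \ref{th:anterial} also covers the independence models of acyclic directed mixed graphs, summary graphs and multivariate regression chain graphs.

Call an ordered pair $(v,u)$ of adjacent nodes \emph{free} if
\[
a\sep b\mid C,\quad u\in abC,\quad v\notin abC\qquad\Longrightarrow\qquad a\sep b\mid Cv.
\]

\begin{prop}\label{prop:largest}
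Among the maximal anterial graphs equivalent to a given one, there is a unique graph $\cH^*$ whose arrowheads occur in all of them. If $(v,u)$ is free, then the edge $uv$ of $\cH^*$ has no arrowhead at $v$.
\end{prop}

The existence of $\cH^*$ is due to Frydenberg \cite{Fry} for chain graphs, and to Meek and Sadeghi \cite{MS} in general. We need the second assertion, so the Appendix gives a proof of both. If the class contains a chain graph, then $\cH^*$ has no arcs and is Frydenberg's largest chain graph.

For an AMP chain graph $\cH$, the \emph{essential graph} $\cH^*$ has the same adjacencies as $\cH$. It contains $i\to j$ exactly when this arrow occurs in some equivalent AMP chain graph and $j\to i$ occurs in none; its other edges are undirected. By \cite[Lemma 3.1 and Theorem 3.2]{AP}, $\cH^*$ is an AMP chain graph equivalent to $\cH$.

\section{Partial covariances and connecting walks}\label{sec:walks}

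Let $\cH$ be any mixed graph. In this section we attach a loop to each node and treat it as a line, which does not affect separation. Give every edge and loop $e$ a variable $\theta_e$. The weight $w(\pi)$ of a walk is the product of the variables along it, with multiplicities. Define
\[
\Sigma(\theta)_{uv}:=\sum_{\pi}w(\pi),
\]
where $\pi$ runs over the walks from $u$ to $v$ without collider sections. The number of walks grows at most exponentially with the length. Hence $\Sigma(\theta)$ is analytic near $0$. It is symmetric and $\Sigma(0)=I$, so it is positive definite for small $\theta$. This construction is a variant of the trek rule \cite{STD}; see Zhao \cite{Zhao} for a calculus of walks for graphs with arrows and arcs.

\begin{prop}\label{prop:walk}
Let $\kappa(\pi)$ be the number of collider sections of $\pi$. Then
\[
\Sigma(\theta)_{ab|C}=\sum_\pi(-1)^{\kappa(\pi)}w(\pi),
\]
where $\pi$ runs over the walks from $a$ to $b$ that are connecting given $C$. In particular $\Sigma(\theta)\in M(\cH)$ for small $\theta$.
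\end{prop}

\begin{proof}
The matrix $\Delta=\Sigma(\theta)-I$ counts collider-free walks of positive length. Expanding $(I+\Delta_{CC})^{-1}$ gives
\[
\Sigma(\theta)_{ab|C}=\sum_{k\ge0}(-1)^k\sum_{z_1,\dots,z_k\in C}\Delta_{az_1}\Delta_{z_1z_2}\cdots\Delta_{z_kb}.
\]
So a walk $\pi$ from $a$ to $b$ is counted with coefficient $\sum_Y(-1)^{|Y|}$. Here $Y$ runs over the sets of positions occupied by nodes of $C$ such that cutting $\pi$ at $Y$ leaves collider-free pieces. This condition says that $Y$ meets each collider section, so the sum factors over the sections. A non-collider section contributes $1$ if it avoids $C$ and $0$ otherwise. A collider section contributes $-1$ if it meets $C$ and $0$ otherwise.
\end{proof}

A matrix is \emph{faithful} to $\cH$ if the statements that hold at it are exactly the separations of $\cH$. Faithful matrices are known to exist for LWF chain graphs \cite{Pena}, AMP chain graphs \cite{LPM} and ancestral graphs \cite{RS}. We need them for all graphs.

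\begin{thm}\label{th:faithful}
Every mixed graph has faithful matrices arbitrarily close to $I$.
\end{thm}

\begin{proof}
It suffices to show that the series in Proposition \ref{prop:walk} is nonzero whenever a connecting walk exists. Indeed, finitely many nonzero analytic functions are simultaneously nonzero on a dense set.

Fix a connecting walk, and let $\mu$ be the product of the variables along its edges other than lines. Let $S_{uv}$ be the total weight of the walks from $u$ to $v$ that use only lines, and $S'_{uv}$ the total weight of those among them that avoid $C$. The coefficient of $\mu$ in the series is a function of the variables of the lines. It is a finite sum, indexed by the possible sequences of oriented non-line steps. Each summand is a product, with a factor $S'_{uv}$ for each non-collider section and a factor $-(S-S')_{uv}$ for each collider section. Discard the summands that vanish identically. At least one remains.

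For each connected component $T$ of the graph of lines, choose a symmetric stochastic matrix $P_T$ that is positive exactly on the lines and loops of $T$. For $0<x<1$, give these the weights $xP_T$ if $T$ meets $C$, and $\frac12P_T$ otherwise. The series $S$ and $S'$ then converge.

Let $x\uparrow1$. A proper principal submatrix of $P_T$ has spectral radius below $1$, so each remaining factor $S'_{uv}$ has a finite positive limit. In each remaining factor $(S-S')_{uv}$, the nodes $u,v$ lie in a component $T$ that meets $C$, and $(1-x)(S-S')_{uv}\to1/|T|$. So a summand with $\kappa$ collider sections is asymptotic to a positive multiple of $(-1)^\kappa(1-x)^{-\kappa}$. The summands with the largest $\kappa$ dominate and have a common sign. Hence the coefficient of $\mu$ is nonzero.
\end{proof}

Thus two graphs have the same model if and only if they are equivalent. Also, separation obeys all rules valid for regular Gaussian distributions. For example, for distinct $y,i,j\in U$,
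\begin{equation}\label{eq:int}
y\sep ij\mid U\setminus yij\quad\Longleftrightarrow\quad y\sep i\mid U\setminus yi\ \text{ and }\ y\sep j\mid U\setminus yj.
\end{equation}

\begin{cor}\label{cor:local}
If $\cL$ is a pairwise list for a simple maximal graph $\cH$, then $M(\cL)$ and $M(\cH)$ coincide near $I$. Two simple maximal graphs with a common pairwise list are equivalent.
\end{cor}

\begin{proof}
Let $\cH$ have $e$ edges, not counting loops. At $I$, the differential of $\Sigma_{ab|C}$ is that of $\Sigma_{ab}$. So near $I$ the set $M(\cL)$ is a manifold of dimension $m+e$. The map $\theta\mapsto\Sigma(\theta)$ has $m+e$ parameters and takes values in $M(\cH)\subseteq M(\cL)$. Since $\cH$ is simple, its differential at $0$ is injective. Its image therefore contains a neighbourhood of $I$ in $M(\cL)$, which proves the first claim. The second follows by applying Theorem \ref{th:faithful} to each of the two graphs.
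\end{proof}

\section{The group $G$}\label{sec:group}

\subsection{The connected component of the identity}
Let $M=M(\cL)$ be arbitrary. The first step is as in \cite[Section 2]{DKZ}.

\begin{lem}\label{lem:lie}
The set $G$ is a Zariski closed subgroup of $\GL_m(\R)$. Its Lie algebra $\liea$ is spanned by the $E_{ij}$ with $i\preceq j$. The relation $\preceq$ is a preorder, and $G^0$ is a normal subgroup of $G$.
\end{lem}

\begin{proof}
For each $\Sigma\in M$, the condition $g\Sigma g^T\in M$ is the vanishing of certain minors. So $G$ is Zariski closed, and it is closed under products. For $g\in G$ the chain $G\supseteq gG\supseteq g^2G\supseteq\cdots$ of closed sets stabilizes, which gives $gG=G$ and $g^{-1}\in G$.

All invertible diagonal matrices lie in $G$. Hence $\liea$ contains the $E_{ii}$ and is spanned by the matrix units it contains. For $i\ne j$ we have $\exp(tE_{ij})=I+tE_{ij}$, so these are the $E_{ij}$ with $i\preceq j$. Transitivity follows from $[E_{ij},E_{jk}]=E_{ik}$ for $i\neq k$. Thus $\liea$ is an associative algebra with unit group $G^0$. By Gaussian elimination, $G^0$ is generated by the diagonal matrices and the $I+tE_{ij}$ that it contains, so $G^0\subseteq G$. It is normal because $G$ normalizes $\liea$.
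\end{proof}

The group $G^0$ is the identity component of $G$ in the Zariski topology. To determine it, fix $i\ne j$ and put $\Sigma_t:=(I+tE_{ij})\Sigma(I+tE_{ij})^T$.

\begin{lem}\label{lem:shear}
Suppose that $(a,b\mid C)$ holds at $\Sigma$. If it is not exposed, it holds at every $\Sigma_t$. If it is exposed, the following are equivalent:
\begin{enumerate}
\item[(i)] it holds at every $\Sigma_t$;
\item[(ii)] it holds at $\Sigma_t$ for infinitely many $t$;
\item[(iii)] condition \eqref{eq:star} holds at $\Sigma$.
\end{enumerate}
In that case $a\indep bij\mid C\setminus i$ or $b\indep aij\mid C\setminus i$ holds at $\Sigma$.
\end{lem}

\begin{proof}
Regard $X_1,\dots,X_m$ as a basis of a Euclidean space with Gram matrix $\Sigma$. Passing to $\Sigma_t$ replaces $X_i$ by $X_i+tX_j$. If $i\notin abC$ or $j\in C$, this changes neither the span of $X_C$ nor the components of $X_a$ and $X_b$ orthogonal to it. This proves the first claim.

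Let the statement be exposed, and let $x_v$ be the component of $X_v$ orthogonal to $X_{C\setminus i}$. If $i=a$, then $\langle x_i,x_b\rangle=0$ and the statement at $\Sigma_t$ reads $t\langle x_j,x_b\rangle=0$. All assertions follow, and the case $i=b$ is symmetric.

If $i\in C$, the statement at $\Sigma_t$ reads
\begin{equation}\label{eq:quad}
\langle x_a,x_b\rangle\,\langle y,y\rangle=\langle x_a,y\rangle\,\langle x_b,y\rangle,\qquad y=x_i+tx_j.
\end{equation}
Under (ii), this is an identity of quadratic forms in $y$ on the plane $P$ spanned by $x_i$ and $x_j$. The right side vanishes at some nonzero $y\in P$, so $\langle x_a,x_b\rangle=0$. The product on the right is then identically zero, so $x_a$ or $x_b$ is orthogonal to $P$. This gives (iii) and the last assertion. Conversely, under (iii) the right side of \eqref{eq:quad} vanishes for all $t$. The equation at $t=0$ gives $\langle x_a,x_b\rangle=0$, and (i) follows.
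\end{proof}

Lemma \ref{lem:shear} proves Theorem \ref{th:general}(b). Part (c) is the first assertion of the next proposition.

\begin{prop}\label{prop:crit}
For the model of a mixed graph $\cH$, we have $i\preceq j$ if and only if every exposed separation satisfies \eqref{eq:star} in $\cH$. It suffices to check this on any list $\cL$ of separations such that $M(\cL)=M(\cH)$ near $I$.
\end{prop}

\begin{proof}
If \eqref{eq:star} holds in $\cH$, it holds on $M(\cH)$, so the condition is sufficient by Lemma \ref{lem:shear}. Applying that lemma to a faithful matrix shows that it is necessary.

Now suppose that the condition holds for $\cL$. Choose a faithful $\Sigma$ in an open set on which $M(\cL)=M(\cH)$. Then $\Sigma_t\in M(\cL)$ for all $t$, and hence $\Sigma_t\in M(\cH)$ for small $t$. By the implication (ii)$\Rightarrow$(iii), every exposed separation satisfies \eqref{eq:star} at $\Sigma$, and therefore in $\cH$.
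\end{proof}

We record two consequences for distinct nodes with $i\preceq j$. First, $i$ and $j$ are adjacent if $\cH$ is maximal, since a separation $(i,j\mid C)$ is exposed and violates \eqref{eq:star}. Second, the last assertion of Lemma \ref{lem:shear} gives
\begin{align}
a\sep b\mid C,\quad i\in abC,\quad j\notin abC&\quad\Longrightarrow\quad a\sep b\mid Cj,\label{eq:add}\\
a\sep b\mid C,\quad i\in C,\quad j\notin abC&\quad\Longrightarrow\quad a\sep b\mid (C\setminus i)\cup j.\label{eq:replace}
\end{align}

\subsection{Anterial graphs and LWF chain graphs}

\begin{prop}\label{prop:ant}
Let $\cH$ be a maximal anterial graph containing $j\to i$ or $j-i$. Then $i\preceq j$ if and only if $N(i)\subseteq N(j)$ and, in the case $j-i$, also $p(i)\cup s(i)\subseteq p(j)\cup s(j)$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:local} and Proposition \ref{prop:crit} we may use the pairwise list with $C_{ab}=\ant(ab)\setminus ab$. Since $j\in\ant(i)$, its exposed statements are the $(j,y\mid U\setminus jy)$ with $y$ not adjacent to $j$ and $i\in U=\ant(jy)$. For these, also $U=\ant(iy)$. By \eqref{eq:int}, condition \eqref{eq:star} says that $y\sep i\mid U\setminus iy$, which holds exactly when $y$ is not adjacent to $i$. So $i\preceq j$ if and only if every node $y\ne j$ that is adjacent to $i$ and has $i\in\ant(jy)$ is adjacent to $j$.

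If $j\to i$, these nodes $y$ form the set $n(i)\cup c(i)$, and an edge between $j$ and such a node must be $j\to y$. If $j-i$, they are all nodes other than $j$ adjacent to $i$, and an edge $yj$ must be of the same kind and direction as $yi$. In both cases we obtain the stated condition.
\end{proof}

If $i\preceq j$ and $i\ne j$, then $(j,i)$ is free by \eqref{eq:add}. By Proposition \ref{prop:largest}, $\cH^*$ then contains $j\to i$ or $j-i$. The inclusion $N(i)\subseteq N(j)$ also forces one of these edges. So Proposition \ref{prop:ant}, applied to $\cH^*$, gives the description of $\preceq$ in Theorem \ref{th:anterial}, and with it the LWF row of Theorem \ref{th:chain}.

\subsection{AMP chain graphs}\label{sec:AMP}
Let $\cH$ be an AMP chain graph. Choose an ordered partition $T_1,\dots,T_r$ of $[m]$ such that undirected edges lie within blocks and arrows point to later blocks. Put $U_k=T_1\cup\dots\cup T_k$, with $U_0=\emptyset$. For distinct $a\in T_k$ and $b\in T_l$ with $l\le k$, define
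\[
C_{ab}=C_{ba}:=\begin{cases}U_k\setminus ab&\text{if }l=k,\\ U_{k-1}\setminus b&\text{if }l<k.\end{cases}
\]
In \eqref{eq:AMP}, the statement $(a,b\mid C_{ab})$ says that $\omega_{ab}=0$ in the first case and that $\lambda_{ba}=0$ in the second. By Theorem \ref{th:faithful}, it is a separation exactly when $a$ and $b$ are not adjacent. This gives a pairwise list.

\begin{prop}\label{prop:amp}
If $j\to i$ in $\cH$, then $i\preceq j$ if and only if $c(i)\subseteq c(j)$. If $j-i$ in $\cH$, then $i\preceq j$ if and only if $N(i)\subseteq N(j)$ and $p(j)\subseteq p(i)$.
\end{prop}

\begin{proof}
Let $i\in T_k$. We check \eqref{eq:star} on the pairwise list.

If $j\to i$, the exposed statements are the $(j,y\mid C_{jy})$ with $y\notin U_k$ and $y\notin c(j)$. Here $C_{jy}\cup j=C_{iy}\cup i$. By \eqref{eq:int}, condition \eqref{eq:star} says that $y\notin c(i)$.

If $j-i$, the exposed statements are of two kinds. The first are the $(j,y\mid C_{jy})$ with $y\notin U_{k-1}$ and $y\notin N(j)$. Again $C_{jy}\cup j=C_{iy}\cup i$, and \eqref{eq:star} says that $y\notin N(i)$. The second are the $(i,y\mid C_{iy})$ with $y\in U_{k-1}$ and $y\notin p(i)$. Here $C_{iy}=C_{jy}$, and \eqref{eq:star} says that $y\notin p(j)$.
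\end{proof}

\begin{lem}\label{lem:swap}
If $i\to j$ in $\cH$ and $i\preceq j$, then some equivalent AMP chain graph contains $j\to i$.
\end{lem}

\begin{proof}
Let $\tau$ be the transposition of $i$ and $j$. Let $\cH'$ be the chain graph with the same adjacencies as $\cH$, oriented according to the ordered partition $\tau T_1,\dots,\tau T_r$. It contains $j\to i$, and it has a pairwise list with the sets $C'_{ab}=\tau(C_{\tau a,\tau b})$. By Corollary \ref{cor:local} it suffices to prove that $a\sep b\mid C'_{ab}$ for all non-adjacent $a,b$.

Suppose first that $a,b\notin\{i,j\}$. If $C_{ab}$ contains $j$, it contains $i$. So either $C'_{ab}=C_{ab}$, or $C'_{ab}=(C_{ab}\setminus i)\cup j$ and \eqref{eq:replace} applies.

It remains to treat the pairs $iy$ and $jy$ with $y\notin\{i,j\}$. Let $j\in T_k$. If $y\notin U_k$, then $C'_{iy}=C_{iy}$ and $C'_{jy}=C_{jy}$. If $y\in U_k$, then $j\notin C_{iy}$ and $i\in C_{jy}$, so
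\[
C'_{jy}=C_{iy},\qquad C'_{iy}=(C_{jy}\setminus i)\cup j,
\]
and both $(i,y\mid C_{iy})$ and $(j,y\mid C_{jy})$ are exposed. By Proposition \ref{prop:crit},
\begin{align*}
y\text{ not adjacent to }i&\quad\Longrightarrow\quad y\sep ij\mid C_{iy},\\
y\text{ not adjacent to }j&\quad\Longrightarrow\quad y\sep ij\mid C_{jy}\setminus i.
\end{align*}
Each conclusion implies the other hypothesis. So if $y$ is non-adjacent to either node, both conclusions hold. The first gives $y\sep j\mid C'_{jy}$, and the second gives $y\sep i\mid C'_{iy}$.
\end{proof}

An arrow of the essential graph is reversed in no equivalent graph. By Lemma \ref{lem:swap}, an arrow $i\to j$ in $\cH^*$ therefore excludes $i\preceq j$. Proposition \ref{prop:amp}, applied to $\cH^*$, now gives the AMP row of Theorem \ref{th:chain}.

\subsection{The component group}
Let $M=M(\cL)$ be arbitrary again, and let $\bar j$ be the equivalence class of $j$ under $\preceq$. The following reduction to permutations is the analogue of \cite[Proposition 2.5]{DKZ}.

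\begin{proof}[Proof of Theorem \ref{th:general}(a)]
A permutation lies in $G$ exactly when it preserves the set of statements valid on $M$. It then preserves $\preceq$, so $W$ is a subgroup of $G$. A permutation $\sigma\in G^0$ satisfies $\sigma(j)\preceq j$ for all $j$, and so maps each class to itself. Thus $W\cap G^0$ is trivial.

The $\liea$-stable subspaces of $\R^m$ are the sums of the spaces $V_j=\mathrm{span}\{e_i:\ i\preceq j\}$. The $V_j$ are precisely the nonzero stable subspaces that are not sums of smaller stable subspaces. Any $g\in G$ normalizes $\liea$, so it permutes the $V_j$. In doing so it preserves inclusions and the numbers
\[
|\bar j|=\dim V_j-\dim\sum_{V_k\subsetneq V_j}V_k.
\]
Hence there is a permutation $\sigma$, increasing on each class, with $\sigma V_j=gV_j$ for all $j$. Then $\sigma^{-1}ge_j\in V_j$ for all $j$, that is, $\sigma^{-1}g\in G^0$. It follows that $\sigma\in W$.
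\end{proof}

For the model of a graph $\cH$, Theorem \ref{th:faithful} shows that a permutation $\sigma$ lies in $G$ exactly when $\sigma\cH$ is equivalent to $\cH$. In the settings of Theorems \ref{th:chain} and \ref{th:anterial}, the graph $\cH^*$ belongs to the class of $\cH$ and depends only on that class. So the condition is $\sigma\cH^*=\cH^*$. This completes the proofs of both theorems.

\begin{proof}[Proof of Corollary \ref{cor:est}]
We adapt the argument of \cite{DKZ}. If $n<|\dn i|$, then for almost every sample $x$ there is a vector $v$ supported on $\dn i$ with $v_i=1$ and $v^Tx=0$. The matrix $I+e_iv^T\in G^0$ fixes $x$ and has determinant $2$, so it cannot fix a positive definite $T(x)$.

Otherwise, consider the samples $x$ whose rows indexed by $\dn i$ are independent for every $i$. They form a $G$-stable set of full measure. Gram--Schmidt orthogonalization gives $g\in G^0$ such that, for every $i$, the rows of $gx$ indexed by $\bar i$ are orthonormal and orthogonal to those indexed by $\dn i\setminus\bar i$. This $g$ is unique up to an orthogonal block-diagonal factor on the left. So $T(x):=(g^Tg)^{-1}$ is well defined, and it lies in $M$ because $I\in M$. For the sample $hx$ we can use $gh^{-1}$ if $h\in G^0$, and $hgh^{-1}$ if $h\in W$. Hence $T$ is equivariant.
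\end{proof}

\section{Efficient computations and their limits}\label{sec:comp}

We prove Theorem \ref{th:complexity}. The nodes reachable from $a$ by a connecting walk given $D$ can be found by a breadth-first search in time $O(m^2)$. A state of the search records the current node, how its section was entered, and whether that section has met $D$.

Let a simple maximal graph be given with a pairwise list. For each of the $O(m^2)$ statements $(a,b\mid C)$ and each $i\in abC$, run the search from $a$ and from $b$ with $D=C\setminus i$. This decides \eqref{eq:star} for all $j$ at once. By Corollary \ref{cor:local} and Proposition \ref{prop:crit}, we obtain $\preceq$ in time $O(m^5)$. Sections \ref{sec:prelim} and \ref{sec:AMP} provide explicit pairwise lists for the graphs in the theorem.

For a general graph, an exposed separation that violates \eqref{eq:star} certifies $i\not\preceq j$. So the problem is in coNP. For hardness we use the idea of paths avoiding forbidden pairs \cite{GMO}. Given a formula in conjunctive normal form, take nodes $i,j,z$, and three nodes $x_k,u_k,v_k$ for each occurrence $k$ of a literal. The edges are:
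\begin{itemize}
\item $j\to i$;
\item $j\to u_k$, \ $z\to v_k\to u_k$, \ $u_k\to x_k$ and $x_k\to u_k$, for every $k$;
\item $i\to x_k$ for $k$ in the first clause, and $z\to x_k$ for $k$ in the last clause;
\item $x_k\leftrightarrow x_l$ when $k$ and $l$ lie in consecutive clauses;
\item $u_k\leftrightarrow v_l$ when $k$ and $l$ are complementary literals.
\end{itemize}
We claim that $i\preceq j$ if and only if the formula is unsatisfiable.

Let $\cL$ consist of the separations $(a,b\mid U\setminus ab)$ with $U$ anterior and $a,b\in U$. At a matrix in $M(\cL)$, the inverse of $\Sigma_{UU}$ vanishes at the non-edges of $\cH^U$. Lemma \ref{lem:moral} and the global Markov property of undirected Gaussian models then give $M(\cL)=M(\cH)$. An anterior set that contains $i$ also contains $j$. So by Proposition \ref{prop:crit} and \eqref{eq:int}, $i\not\preceq j$ exactly when, for some anterior $U\ni i$, some node $y\ne j$ is joined to $i$ but not to $j$ in $\cH^U$.

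A collider walk from $i$ that does not end at $j$ starts with an arrow $i\to x_k$. It can continue only along arcs between the $x$'s, followed by at most one step back to a parent. So $y$ is some $x_k$, some $u_k$, or $z$. Every $u_k$ is adjacent to $j$. Every $x_k\in U$ is joined to $j$ by $x_k\to u_k\leftarrow j$, since $u_k\in U$. Thus only $y=z$ is possible.

Now $z$ is joined to $i$ exactly when $U$ contains some $x_k$ from each clause. It is joined to $j$ exactly when $U$ contains $u_k$ and $v_l$ for some complementary $k,l$. Indeed, such a pair gives the walk $j\to u_k\leftrightarrow v_l\leftarrow z$, and every collider walk from $j$ to $z$ must use an arc of this kind. Since $x_k\in U$ forces $u_k,v_k\in U$, a witness $U$ selects a literal from each clause, no two of them complementary. Conversely, for such a selection the nodes $i,j,z$ and the selected triples $x_k,u_k,v_k$ form an anterior set, which is a witness. This proves the claim and the theorem.\qed

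\section{Small examples}\label{sec:ex}

The graph of Example \ref{ex:intro} is its own representative $\cH^*$ under both interpretations, and its only nontrivial automorphism is $(14)(23)$. In the LWF case $G^0$ consists of diagonal matrices, because neither of $p(2)$ and $p(3)$ contains the other. In the AMP case the nontrivial relations are $2\preceq1$ and $3\preceq4$.

Now add a node $5$ and the edge $2-5$. Again $\cH^*=\cH$ in both cases, and there are no nontrivial automorphisms. The group $G$ consists of the invertible matrices of the form
\[
\text{LWF:}\ \begin{bmatrix}*&0&0&0&0\\0&*&0&0&0\\0&0&*&0&0\\0&0&0&*&0\\0&*&0&0&*\end{bmatrix},\qquad
\text{AMP:}\ \begin{bmatrix}*&0&0&0&0\\ *&*&0&0&0\\0&0&*&*&0\\0&0&0&*&0\\0&0&0&0&*\end{bmatrix}.
\]
The rule $N(i)\subseteq N(j)$ would predict $3\preceq2$ and $5\preceq2$, which matches neither group.

For an example with a hidden variable, take the maximal ancestral graph $1\to2\leftrightarrow3\leftarrow4$ with the further arrow $3\to5$. Its largest graph has $3-5$ in place of that arrow. By Theorem \ref{th:anterial}, the nontrivial relations are $2\preceq1$ and $5\preceq3$, and $G=G^0$. In all these examples but the first LWF one, equivariant estimators exist exactly when $n\geq2$.

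\appendix
\section{Proofs of Lemma \ref{lem:moral} and Proposition \ref{prop:largest}}

\begin{proof}[Proof of Lemma \ref{lem:moral}]
Take a connecting walk. From any inner non-collider section we can follow the walk along lines and forward arrows until we reach a collider section or an endpoint. So the walk lies in $U$. Cutting it at every position of every non-collider section yields collider walks with endpoints outside $C$. These give a path from $a$ to $b$ in $\cH^U$ that avoids $C$.

Conversely, take such a path and concatenate the corresponding collider walks. The result is a walk in $U$ from $a$ to $b$ whose non-collider sections avoid $C$. Among all walks with these properties choose one with the fewest collider sections that avoid $C$. Suppose that there is such a section, and let $v$ be a node of it. Let $\gamma$ be a shortest walk from $v$ to $abC$ along lines and forward arrows.

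If $\gamma$ ends in $C$, insert $\gamma$ followed by its reverse at $v$. The section containing the end of $\gamma$ is then a collider that meets $C$, and any other new sections are non-colliders that avoid $C$. If $\gamma$ ends at $a$, replace the part of the walk before $v$ by the reverse of $\gamma$. All new sections are then non-colliders that avoid $C$. The case of $b$ is symmetric. Each case contradicts minimality, so the chosen walk is connecting.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:largest}]
Let $\cH$ be maximal and anterial. Let $\le$ be the preorder generated by the relations $v\le u$ for the free pairs $(v,u)$. Define $\cH^*$ to have the adjacencies of $\cH$, with an arrowhead at $v$ on the edge $uv$ exactly when $v\not\le u$. The anterior sets of $\cH^*$ are the down-sets of $\le$; write $\ant^*$ for the corresponding closure. So $\cH^*$ is anterial, and it depends only on the separations of $\cH$.

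If an edge $uv$ of $\cH$ has no arrowhead at $v$, then $v\in\ant(u)$, and $(v,u)$ is free by Lemma \ref{lem:moral}. Hence every arrowhead of $\cH^*$ occurs in $\cH$, and every anterior set of $\cH^*$ is anterior in $\cH$. This applies to each member of the class. It remains to show that $\cH^*$ is maximal and equivalent to $\cH$.

Let $a,b$ be non-adjacent. Start from $a\sep b\mid\ant(ab)\setminus ab$ and add nodes one at a time along free pairs. This gives
\begin{equation}\label{eq:big}
a\sep b\mid\ant^*(ab)\setminus ab.
\end{equation}
By Corollary \ref{cor:local}, it suffices to prove that these statements are also separations of $\cH^*$. If one is not, then by Lemma \ref{lem:moral} there is a collider walk of $\cH^*$ from $a$ to $b$ inside $\ant^*(ab)$. Let $\pi$ be a shortest one.

We claim that every line of $\pi$ is also a line of $\cH$. Let $c_1-\dots-c_r$ be a collider section of $\pi$, flanked by $c_0$ and $c_{r+1}$. Suppose that one of its edges $c_kc_{k+1}$ has an arrowhead in $\cH$. By symmetry we may assume that it is at $c_{k+1}$. Consider the pairs $(l,q)$ with $k\le l$ and $l+2\le q\le r+1$ such that, in $\cH$, the edge $c_lc_{l+1}$ has an arrowhead at $c_{l+1}$ and the edge $c_{q-1}c_q$ has an arrowhead at $c_{q-1}$. The pair $(k,r+1)$ is one of them. Choose one with $q-l$ minimal.

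By minimality, the edges of the subwalk $c_{l+1},\dots,c_{q-1}$ are lines of $\cH$. So $c_l,\dots,c_q$ is a collider walk of $\cH$. It lies in $\ant^*(c_lc_q)$, because $c_l$ belongs to the section. By \eqref{eq:big} and Lemma \ref{lem:moral}, the nodes $c_l$ and $c_q$ are equal or adjacent. The arrowheads on an edge of $\cH^*$ depend only on the $\le$-classes of its endpoints, and $c_1,\dots,c_r$ lie in one class, which does not contain $c_{r+1}$. So passing directly from $c_l$ to $c_q$ gives a shorter collider walk of $\cH^*$. This contradiction proves the claim.

The arrowheads of $\pi$ persist in $\cH$, so by the claim $\pi$ is a collider walk of $\cH$ inside $\ant^*(ab)$. This contradicts \eqref{eq:big}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} S.~A. Andersson, D.~Madigan and M.~D. Perlman, \emph{Alternative Markov properties for chain graphs}, Scand. J. Statist. \textbf{28} (2001), 33--85.

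\bibitem{AP} S.~A. Andersson and M.~D. Perlman, \emph{Characterizing Markov equivalence classes for AMP chain graph models}, Ann. Statist. \textbf{34} (2006), 939--972.

\bibitem{BDGMM} B.~Biaggi, J.~Draisma, F.~Gesmundo, A.~Maraj and M.~Mi\v{s}inov\'a, \emph{Computing the continuous symmetries of a parametrized variety}, arXiv:2607.02676.

\bibitem{DKZ} J.~Draisma, S.~Kuhnt and P.~Zwiernik, \emph{Groups acting on Gaussian graphical models}, Ann. Statist. \textbf{41} (2013), 1944--1969.

\bibitem{DZ} J.~Draisma and P.~Zwiernik, \emph{Automorphism groups of Gaussian chain graph models}, arXiv:1501.03013; published as \emph{Automorphism groups of Gaussian Bayesian networks}, Bernoulli \textbf{23} (2017), 1102--1129.

\bibitem{Fry} M.~Frydenberg, \emph{The chain graph Markov property}, Scand. J. Statist. \textbf{17} (1990), 333--353.

\bibitem{GMO} H.~N. Gabow, S.~N. Maheshwari and L.~J. Osterweil, \emph{On two problems in the generation of program test paths}, IEEE Trans. Software Eng. \textbf{SE-2} (1976), 227--231.

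\bibitem{LS} S.~Lauritzen and K.~Sadeghi, \emph{Unifying Markov properties for graphical models}, Ann. Statist. \textbf{46} (2018), 2251--2278.

\bibitem{LPM} M.~Levitz, M.~D. Perlman and D.~Madigan, \emph{Separation and completeness properties for AMP chain graph Markov models}, Ann. Statist. \textbf{29} (2001), 1751--1784.

\bibitem{MS} C.~Meek and K.~Sadeghi, \emph{Characterizing and identifying separable graphical models}, arXiv:2607.01057.

\bibitem{Pena} J.~M. Pe\~na, \emph{Faithfulness in chain graphs: the Gaussian case}, arXiv:1008.2277.

\bibitem{RS} T.~Richardson and P.~Spirtes, \emph{Ancestral graph Markov models}, Ann. Statist. \textbf{30} (2002), 962--1030.

\bibitem{Sad} K.~Sadeghi, \emph{Marginalization and conditioning for LWF chain graphs}, Ann. Statist. \textbf{44} (2016), 1792--1816.

\bibitem{STD} S.~Sullivant, K.~Talaska and J.~Draisma, \emph{Trek separation for Gaussian graphical models}, Ann. Statist. \textbf{38} (2010), 1665--1685.

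\bibitem{Zhao} Q.~Zhao, \emph{A matrix algebra for graphical statistical models}, arXiv:2407.15744.

\end{thebibliography}

\end{document}
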